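# A Short Proof of Basile's Theorem on Second Maximal Subgroups of the Finite Alternating and Symmetric Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Call a subgroup $H$ of a finite group $U$ *second maximal* when there are subgroups strictly between $H$ and $U$ and all of them are maximal in $U$. Basile proved that if $U$ is alternating or symmetric of degree at least 5, then there are at most three such subgroups, apart from three examples of prime degree. We give a short proof from the same classification theorems. One lemma on wreath products serves both the imprimitive and the product action. One counting inequality replaces the calculation of parities and normalizers in the almost simple case.

# 1. Introduction

The classification of the finite simple groups has led to a good description of the maximal subgroups of $\mathrm A_n$ and $\mathrm S_n$ [LPS87]. One level further down lie the second maximal subgroups, and the first question about such a subgroup is how many maximal subgroups contain it. Feit [Fei83] found examples in $\mathrm A_{31}$ where this number is 7 and 11, and Pálfy [Pál88] settled the alternating groups of prime degree; see also [Per09]. Basile [Bas01] answered the question in every degree. His proof occupies a thesis, and it quotes the imprimitive case from an earlier, unpublished one [Bas96].

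The closest later work is Aschbacher's description of the overgroups of primitive groups [Asc09a, Asc09b], which is applied to other lattices in [AS09] and [LMPS]. In particular, [Asc09b, Theorem A] concerns the maximal overgroups of an almost simple primitive group and singles out the group $\mathrm L_3(4)$ that we shall also meet. We use none of these results. From the classification we take only what Basile takes: the 2-transitive groups, the inclusions among primitive groups [LPS87, Pra90], and standard data on simple groups.

In the following statements, $H$ is a second maximal subgroup of $U=\mathrm A_n$ or $\mathrm S_n$, with $n\ge5$, and $r$ is the number of maximal subgroups of $U$ containing $H$.

Chapter 2 collects the quoted results and proves the lemma on wreath products. Chapter 3 treats intransitive and imprimitive groups, mostly by finding permutations of small support. Its intransitive part follows the outline of [Pál88] and [Bas01].

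**Theorem A.** *If $H$ is not primitive, then $r\le3$.*

In Chapter 4 we show that $H$ determines the product decompositions that matter, and we recover Pálfy's exceptions by a short piece of arithmetic.

**Theorem B.** *If $H$ is primitive but not almost simple, then $r\le 3$ or $(U,H,r)$ is one of*
$$(\mathrm A_{13},\,13{:}3,\,5),\qquad(\mathrm A_{31},\,31{:}5,\,7),\qquad(\mathrm A_{31},\,31{:}3,\,11).$$

The main saving comes in Chapter 5. There we count the simple groups lying above the socle of $H$, instead of the maximal subgroups lying above $H$. We never need to decide whether a group contains odd permutations, or which candidates for $H$ really are second maximal.

**Theorem C.** *If $H$ is primitive and almost simple, then $r\le3$.*

Together these give Basile's theorem.

**Theorem D.** *Either $r\le3$, or $(U,H,r)$ is one of the three triples in Theorem B. In particular, $r\le11$.*

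The three exceptions do occur [Fei83, Pál88]. Interest in such intervals comes from the finite lattice representation problem [PP80], for which a negative solution has been announced in [Ope26].

## 1.1. General notations

We write $S=\operatorname{Sym}\Omega$, where $|\Omega|=n$. An *overgroup* is a maximal subgroup of $U$ containing $H$. A *system* is a partition $\Sigma$ of $\Omega$ into $k\ge2$ blocks of the same size $m\ge2$. Its stabilizer in $U$ is $U_\Sigma$, and the subgroup fixing every block is $U_{(\Sigma)}$. The setwise stabilizer of a subset $X$ is $U_X$. Simple groups are named as in [ATLAS].

# 2. Preliminaries

## 2.1. Second maximal subgroups

Three consequences of the definition will be used without comment.

- Every subgroup strictly between $H$ and $U$ is an overgroup.
- Two distinct overgroups intersect in $H$.
- If $B$ is normal in an overgroup $G$, then $B\le H$ or $HB=G$.

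If $U=S$ and $H\le\mathrm A_n$, then each overgroup $G\ne\mathrm A_n$ has $G\cap\mathrm A_n=H$. Hence $G=N_S(H)$ and $r\le2$. **From now on we assume that $U=H\mathrm A_n$**, so that no overgroup contains $\mathrm A_n$.

The following count is Pálfy's [Pál88].

**2.1.1. Lemma.** *Let $G$ be an overgroup. If the $S$-conjugates of $H$ inside $G$ form at most $h$ classes of $G$, then at most $h\,|N_S(H):H|$ of the $S$-conjugates of $G$ contain $H$.*

*Proof.* Let $\nu$ be the number in question. Counting pairs $H'\le G'$ of conjugates of $H$ and $G$ gives $\nu\,|S:N_S(H)|\le|S:G|\cdot h\,|G:H|$. □

## 2.2. Quoted results

**2.2.1. Theorem** (Jordan, Marggraff; [Wie64, §13 and p. 43]). *Let $G$ be a primitive group of degree $n$ not containing $\mathrm A_n$.*

(a) *$G$ contains no transposition and no 3-cycle. If $n\ge9$, it contains no double transposition.*

(b) *If a subgroup of $G$ is transitive on a set $\Delta$ with $1<|\Delta|\le n/2$ and fixes all other points, then $G$ is 3-transitive.*

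**2.2.2. Theorem** (see [LPS87]). *The groups $U_X$ with $0<|X|<n/2$ and the groups $U_\Sigma$ are maximal in $U$, except that $U_\Sigma<\mathrm{AGL}_3(2)$ when $U=\mathrm A_8$ and $m=2$. Every other maximal subgroup, apart from $\mathrm A_n$, is primitive. It is affine, diagonal, almost simple, or of product type, the last meaning $(\mathrm S_m\wr\mathrm S_k)\cap U$ with $n=m^k$, $m\ge5$ and $k\ge2$.*

For $n\le8$ these primitive maximal subgroups form one $S$-class:

| $n$ | 5 | 6 | 7 | 8 |
|---|---|---|---|---|
| in $\mathrm A_n$ | $\mathrm D_{10}$ | $\mathrm L_2(5)$ | $\mathrm L_3(2)$ | $\mathrm{AGL}_3(2)$ |
| in $\mathrm S_n$ | $\mathrm{AGL}_1(5)$ | $\mathrm{PGL}_2(5)$ | $\mathrm{AGL}_1(7)$ | $\mathrm{PGL}_2(7)$ |

For $n=10,12,14$ each lies in $\mathrm{P\Gamma L}_2(9)$, $\mathrm M_{12}$, $\mathrm{PGL}_2(11)$ or $\mathrm{PGL}_2(13)$ [DM96, Appendix B].

**2.2.3. Theorem** ([Pra90]; [LPS87]). *Let $G\ne\mathrm A_n$ be maximal in $U$, and let $H$ be a primitive maximal subgroup of $G$ with $\operatorname{Soc}H\ne\operatorname{Soc}G$. Then one of the following holds.*

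(a) *$G$ is of product type.*

(b) *$U=\mathrm A_8$ and $G=\mathrm{AGL}_3(2)$.*

(c) *$G$ is almost simple, $H$ is affine, and either $n$ is prime, or $n=27$ and $\operatorname{Soc}G=\mathrm{PSp}_4(3)$.*

(d) *$G$ and $H$ are almost simple, and their socles occur in Tables III–VI of* [LPS87].

Those tables are recalled in Chapter 5. We also need two consequences of the list of 2-transitive groups [Cam81]. A group is *2-primitive* if it is transitive and a point stabilizer is primitive on the other points.

**2.2.4. Lemma.** *Let $G\ne\mathrm A_n$ be maximal in $U$, with $n\ge9$.*

(a) *If $G$ is 2-primitive, then its order determines it, among such groups, up to conjugacy in $S$.*

(b) *If $G$ is 3-transitive, then its nontrivial elements fix at most $n/2$ points.*

*Proof.* The 2-primitive groups in question are $\mathrm{AGL}_d(2)$ and the normalizers in $U$ of the following groups:

- $\mathrm L_2(q)$ on $q+1$ points;
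- $\mathrm{Sp}_{2d}(2)$ on $2^{d-1}(2^d\pm1)$ points, with $d\ge3$;
- $\mathrm M_{11},\mathrm M_{12},\mathrm M_{22},\mathrm M_{23},\mathrm M_{24},\mathrm{HS},\mathrm{Co}_3$ on $11,12,22,23,24,176,276$ points.

Each action is unique up to permutational isomorphism. Leaving $\mathrm L_2(q)$ aside, the degrees are distinct. The order of $\mathrm{P\Gamma L}_2(q)$ is at most $n(n-1)(n-2)\log_2n$, which is less than that of any other listed group of degree $n$. This proves (a).

Only the affine, projective and Mathieu groups can be 3-transitive. Their nontrivial elements fix at most $n/2$, $\sqrt q+1$, and $3,4,8,7,8$ points respectively. □

## 2.3. Wreath products

Results of the following kind go back to [AS85]; a general recent treatment is in [Med26].

**2.3.1. Lemma.** *Let $m\ge5$ and $k\ge2$. Let $W$ have index at most 2 in $\mathrm S_m\wr\mathrm S_k$ and induce $\mathrm S_k$ on the coordinates. Let $H$ be a maximal subgroup of $W$ not containing $B=\mathrm A_m^k$. Then, after conjugation by an element of $\mathrm S_m^k$, one of the following holds.*

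(i) *$H=W\cap(R\wr\mathrm S_k)$ for a maximal subgroup $R\ne\mathrm A_m$ of $\mathrm S_m$.*

(ii) *$k=2$, $\mathrm S_m^2\not\le W$, and $H\cap\mathrm S_m^2=\{(x,x^\alpha):x\in\mathrm S_m\}$ for some $\alpha\in\operatorname{Aut}\mathrm S_m$.*

*Proof.* As $HB=W$, the group $H$ induces $\mathrm S_k$. Moreover $H_0=H\cap\mathrm S_m^k$ contains elements with any prescribed even set of odd coordinates.

Let $R_0$ be the group induced on the first coordinate by its stabilizer in $H$. It contains odd permutations. By the embedding theorem for wreath products, we may conjugate so that $H\le R_0\wr\mathrm S_k$. If $R_0\ne\mathrm S_m$, choose a maximal subgroup $R\ge R_0$. The maximality of $H$ then gives (i).

Suppose $R_0=\mathrm S_m$. Each projection of $H_0$ is normal in $\mathrm S_m$ and contains odd permutations, so it is $\mathrm S_m$. Thus $H\cap B$, which contains $H_0'$, is subdirect in $B$. It is therefore a product of diagonal subgroups, taken over an $H$-invariant partition of the coordinates. Since $\mathrm S_k$ is primitive and $B\not\le H$, it is a single diagonal subgroup.

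As $H_0$ normalizes this diagonal, the projections of $H_0$ are injective. Hence
$$2=|H_0:H\cap B|=|W\cap\mathrm S_m^k:B|\ge2^{k-1},$$
which gives (ii). □

# 3. The intransitive and imprimitive cases

## 3.1. Three or more orbits

A permutation that preserves a system and moves a block must move all the points of two blocks. This gives:

**3.1.1. Remark.** *Let $g$ preserve a system. If $g$ is a 3-cycle, or a double transposition with one cycle inside a block, then each cycle of $g$ lies inside a block.*

**3.1.2. Proposition.** *If $H$ has at least three orbits, then $r\le3$.*

*Proof.* Partition $\Omega$ into nonempty $H$-invariant sets with $|X_1|\le|X_2|\le|X_3|$. Their common stabilizer in $U$ is proper in $U_{X_1}$, so it is $H$. If $|X_3|=2$, then $|X_2|=2$, and the stabilizer of $\{X_2,X_3\}$ in $U_{X_1}$ lies strictly between $H$ and $U_{X_1}$. Hence $|X_3|\ge3$.

It follows that the $X_i$ are the orbits of $H$ and that $H$ contains 3-cycles. So there are at most three intransitive overgroups and no primitive ones.

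Suppose that $H$ preserves a system $\Sigma$. By 3.1.1, applied to 3-cycles, $X_3$ lies in a block. Applied next to $(x\,x')(y\,y')$ with $x,x'\in X_i$ and $y,y'\in X_3$, it shows that every $X_i$ lies in a block. Thus $H\le U_{(\Sigma)}<U_\Sigma$, so $H=U_{(\Sigma)}$ and $\Sigma$ has three blocks. But then $U_\Sigma/H\cong\mathrm S_3$, and $H$ is not maximal in $U_\Sigma$. □

## 3.2. Two orbits

Let the orbits of $H$ be $X$ and $Y$, with $|X|\le|Y|$, and put $K=U_X$.

If $|X|=|Y|$, then $H\le K<U_{\{X,Y\}}$, so $H=K$. Its 3-cycles exclude primitive overgroups and all systems except $\{X,Y\}$, so $r=1$. We now assume $|X|<|Y|$. Then $K$ is the only intransitive overgroup.

**3.2.1. Proposition.** *If $H$ preserves a system $\Sigma$, then $r\le2$.*

*Proof.* The partition $\Sigma_Y$ induced on $Y$ has parts of equal size. It has more than one part, because $|Y|>n/2$. Its parts are not singletons, since otherwise $|Y|$ blocks would each contain a point of $X$. Hence $H$ is the full stabilizer of $\Sigma_Y$ in $K$.

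In particular $H$ contains $(x\,x')(y\,y')$ whenever $x,x'\in X$ and $y,y'$ lie in one part of $\Sigma_Y$. By 3.1.1, $X$ lies in a block. That block is $H$-invariant, so it equals $X$. Now $|X|\ge2$, so $H$ induces on $Y$ the full stabilizer of $\Sigma_Y$ in $\operatorname{Sym}Y$, which has only one system. Therefore $\Sigma$ is unique.

If there were a primitive overgroup, 2.2.1(a) would force $|X|=2$, $U=\mathrm A_n$ and $n\in\{6,8\}$. For $n=6$, the order $|H|=8$ does not divide $|\mathrm L_2(5)|$. For $n=8$, we would have $H<U_\Sigma<\mathrm{AGL}_3(2)<U$. □

**3.2.2. Proposition.** *If $H$ has two orbits, then $r\le3$.*

*Proof.* It remains to show that there are at most two primitive overgroups. Let $G$ be one, so that $H=G\cap K=G_X$ contains no transposition or 3-cycle.

A maximal normal subgroup of $K$ contains a 3-cycle unless $K=\mathrm A_4$. In that case it has order 4 and does not lie in $\mathrm D_{10}$. So $H$ is not normal in $K$. As $N_U(H)\le K$, we obtain $N_U(H)=H$, and hence $|N_S(H):H|\le2$.

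*Suppose $|X|\ge3$.* Then $H$ supplements both $\operatorname{Alt}X$ and $\operatorname{Alt}Y$ in $K$, so it induces the symmetric group on each orbit. Its kernel on $X$ is a nontrivial normal subgroup of $\operatorname{Sym}Y$ without 3-cycles. Thus $|Y|=4$, $n=7$ and $|H|=24$. So $G=\mathrm L_3(2)$, and $X$ is a line of its projective plane.

*Suppose $|X|=2$.* If $U=S$, then $H$ supplements the normal subgroup $\operatorname{Sym}X$, so it has index 2 in $K$ and contains 3-cycles. Hence $U=\mathrm A_n$, and $H$ corresponds to a transitive maximal subgroup $R\ne\operatorname{Alt}Y$ of $\operatorname{Sym}Y\cong K$. The pointwise stabilizer of $X$ in $G$ is $R\cap\operatorname{Alt}Y$. This is transitive on $Y$, whether $R$ is primitive or a full wreath product. A point stabilizer of the nonregular primitive group $G$ fixes only one point, so $G$ is 3-transitive.

*Suppose $|X|=1$.* Then $G$ is 2-transitive. If $H$ is imprimitive on $Y$, it is the full stabilizer in $K$ of a system on $Y$, and so contains a double transposition. Thus $G$ is 2-primitive when $n\ge9$.

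In the three cases, $|G:H|$ is $7$, $\binom n2$ or $n$. So all primitive overgroups have the same order, and they are conjugate in $S$ by 2.2.4(a) or the list for $n\le8$. The conjugates of $H$ inside $G$ are the stabilizers of lines, pairs or points, and they form one class. Now apply 2.1.1. □

Three overgroups do occur with $|X|=2$. The group $\mathrm M_{22}.2<\mathrm A_{24}$ lies in $K$ and in two copies of $\mathrm M_{24}$. This configuration is missing from [Bas01, Theorem A], without harm to the bound.

## 3.3. Degrees 6 and 8

**3.3.1. Proposition.** *If $H$ is transitive, and $n=6$ or $U=\mathrm A_8$, then $r\le3$.*

*Proof.* Let $n=6$. An outer automorphism of $\mathrm S_6$ carries $\mathrm{PGL}_2(5)$ and $\mathrm S_2\wr\mathrm S_3$ to intransitive groups. If $H$ lies in either, the previous sections apply to its image. Otherwise every overgroup has two blocks of size 3. A transitive group has only one such system, since the blocks of two would intersect in sets of unequal sizes.

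Under the isomorphism $\mathrm A_8\cong\mathrm{GL}_4(2)$, the transitive maximal subgroups are the stabilizers of nonzero proper subspaces. Suppose that $H$ fixes two such subspaces $E$ and $F$, so that it is their common stabilizer. If they are incident, then $H$ is parabolic and $r=2$. If $H$ fixes no incident pair, then $E$ and $F$ are complementary. In that case $H=\mathrm{GL}(E)\times\mathrm{GL}(F)$, which fixes no third such subspace. □

**For the rest of the paper, $H$ is transitive, $n\ne6$ and $U\ne\mathrm A_8$.**

## 3.4. Imprimitivity systems

**3.4.1. Proposition.** *$H$ preserves at most two systems.*

*Proof.* Suppose first that one system of $H$ properly refines another, and let $\Delta\subset\Delta'$ be their blocks through a point $\omega$. Then $H$ is the full stabilizer in $U$ of the two systems. The orbits of $H_\omega$ are
$$\{\omega\},\qquad\Delta\setminus\{\omega\},\qquad\Delta'\setminus\Delta,\qquad\Omega\setminus\Delta'.$$
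A block through $\omega$ that meets the last orbit has more than $n/2$ points, so it is $\Omega$. The same argument inside $\Delta'$ shows that $\Delta$ and $\Delta'$ are the only nontrivial blocks through $\omega$.

We may therefore assume that blocks of different systems meet in at most one point. Let $\Sigma$ and $\Sigma'$ be two systems, with $k\ge k'$ blocks of sizes $m$ and $m'$.

The group $U_{(\Sigma)}$ contains a 3-cycle or double transposition that moves one point of a $\Sigma'$-block and fixes another. So it is not contained in $H$, and $H$ induces $\mathrm S_k$ on $\Sigma$. The same holds for every system of $H$. Each block of $\Sigma'$ meets $m'$ blocks of $\Sigma$, and every set of $m'$ blocks must arise in this way. Hence
$$\binom k{m'}\le k'\le k,$$
so $m'=k-1$ or $m'=k$.

If $m'=k-1$, then $k'=k$, and each block of $\Sigma'$ misses exactly one block of $\Sigma$. This identifies $\Omega$ with the ordered pairs of distinct elements of $\Sigma$, and $H$ with $\mathrm S_k$. Here $k\ge4$. The unordered pairs then give a system with $\binom k2>k$ blocks, on which $H$ cannot induce the symmetric group.

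Thus any two systems are the rows and columns of a grid. If there is a third system, the grid is square and $H=(\mathrm S_m\times\mathrm S_m)\cap U$. An element fixing every row and one column fixes every block of the third system, so it is trivial. This forces $m=3$, $U=\mathrm A_9$ and $H=3^2{:}2$. But $3^2{:}2<3^2{:}4<3^2{:}\mathrm Q_8<\mathrm A_9$. □

## 3.5. Primitive overgroups

**3.5.1. Proposition.** *An imprimitive $H$ has at most one primitive overgroup.*

*Proof.* Let $G$ be a primitive overgroup. If $U=\mathrm S_8$, then $H$ is a transitive imprimitive maximal subgroup of $\mathrm{PGL}_2(7)$. So $H=\mathrm D_{16}$, which has index 8 in a Sylow subgroup of $U$ and is not second maximal.

Hence $n\ge9$, and $H$ contains no 3-cycle or double transposition. Let $\Sigma$ be a system of $H$ with $k$ blocks of size $m$, and put $W=U_\Sigma$.

*Case $m=2$.* Since $H$ supplements $U_{(\Sigma)}$, it induces $\mathrm S_k$. Squaring an element that induces a 3-cycle, we see that any three blocks form the support of an element of order 3 in $H$. For $n=10,12,14$ this is impossible, since in the groups listed after 2.2.2 such elements fix at most three points.

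Let $k\ge8$. Two points in the same block of $\Sigma$ are separated by the support of some $G$-conjugate $g$ of such an element, because $G$ is primitive. This support meets at most six blocks. So we can choose three blocks whose union meets it in exactly one point. The commutator of $g$ with the corresponding element of $H$ is a 3-cycle, a contradiction.

*Case $m=3$.* Here $H\mathrm A_3^k=W$. So $H$ contains a 2-element congruent, modulo $\mathrm A_3^k$, to a product of transpositions in two different blocks. That element is a double transposition, a contradiction.

*Case $m=4$.* Here $HV^k=W$, where $V$ is the Klein group. So $H$ contains a 3-element congruent to a 3-cycle modulo $V^k$. That element is a 3-cycle, a contradiction.

*Case $m\ge5$.* Apply 2.3.1. In case (i), $R$ is primitive, since it is transitive and contains no double transposition. So $R\cap\mathrm A_m$ is transitive. It is not regular, as otherwise $R$ would have point stabilizers of order 2 and be dihedral, hence not maximal.

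Now $G$ contains $R\cap\mathrm A_m$ acting on one block alone. By 2.2.1(b), $G$ is 3-transitive. It also has a nontrivial element fixing more than $n/2$ points, contrary to 2.2.4(b).

In case (ii), $\alpha$ is not inner, since $H$ contains no double transposition. So $m=6$, $|H|=1440$ and $G=\mathrm M_{12}$. The group $N_S(H)$ normalizes the diagonal subgroup $\mathrm A_6$, so it preserves $\Sigma$ and has order at most 1440. Of the two classes of maximal subgroups of order 1440 in $\mathrm M_{12}$, only one is transitive. By 2.1.1, $G$ is unique. □

## 3.6. Proof of Theorem A

For intransitive $H$, use §§3.1 and 3.2. For imprimitive $H$, use 3.3.1, 3.4.1 and 3.5.1. □

# 4. Primitive second maximal subgroups

## 4.1. Outline

From now on $H$ is primitive. At most one overgroup has the same socle as $H$, namely $N_U(\operatorname{Soc}H)$. By 2.2.3, every other overgroup is of product type or almost simple.

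## 4.2. Product action

**4.2.1. Proposition.** *At most one overgroup $G$ of product type has $\operatorname{Soc}G\ne\operatorname{Soc}H$. If there is one, then $H$ is not almost simple.*

*Proof.* Write $G=(\mathrm S_m\wr\mathrm S_k)\cap U$. The base group consists of even permutations exactly when $m$ is even. A transposition of coordinates is a product of $m^{k-1}(m-1)/2$ transpositions. So $G$ induces $\mathrm S_k$, unless $k=2$ and $G$ is the base group, which is imprimitive.

If $\mathrm A_m^k$ lay in $H$, it would be the socle of $H$. Hence 2.3.1 applies. In case (ii), $m$ is odd and $\alpha$ is inner. The normal subgroup $H\cap\mathrm S_m^2$ then has orbits of lengths $m$ and $m(m-1)$, which is impossible. Therefore
$$H=(R\wr\mathrm S_k)\cap U,\qquad\operatorname{Soc}H=(\operatorname{Soc}R)^k,$$
where $R\ne\mathrm A_m$ is a primitive maximal subgroup of $\mathrm S_m$. In particular $H$ is not almost simple. We now recover $G$ from $H$.

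*Suppose that $\operatorname{Soc}H$ is nonabelian.* By 2.2.2, $R$ is almost simple, diagonal or of product type, and it induces $\mathrm S_j$ on the $j$ simple factors of its socle. If $m$ is even, then $H\ge R^k$. If $m$ is odd, then either $j=1$, or $R=\mathrm S_{m_0}\wr\mathrm S_j$ with $m_0$ odd. In both situations the subgroup $R\cap\mathrm A_m$ already induces $\mathrm S_j$, and $H\ge(R\cap\mathrm A_m)^k$.

Thus $H$ always induces $\mathrm S_j\wr\mathrm S_k$ on the simple factors of its socle. The $k$ sets of factors belonging to the coordinates are the maximal proper blocks of this action, so $H$ determines them. Two points agree in coordinate $i$ precisely when they lie in one orbit of the product of the factors outside the $i$th set. Hence $H$ determines the coordinates, and with them $G$.

*Suppose that $\operatorname{Soc}H$ is abelian.* Then $R=\mathrm{AGL}_d(p)$, and the stabilizer $H_0$ of the zero vector has index at most 2 in $\mathrm{GL}_d(p)\wr\mathrm S_k$. The vectors with exactly one nonzero coordinate form an orbit of length $k(m-1)$. An orbit of vectors with $j\ge2$ nonzero coordinates has length at least
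$$\tfrac12\binom kj(m-1)^j,$$
which is larger unless $(m,k)=(5,2)$.

Outside that case, the graph joining points that differ in one coordinate is the unique orbital graph of $H$ of least valency, and $G$ is its stabilizer in $U$. If $(m,k)=(5,2)$, then $H_0$ is a 2-group. It is a proper, nonmaximal subgroup of $\mathrm{GL}_2(5)\cap U$, since that group has quotient $\mathrm A_5$ or $\mathrm S_5$. So $H$ is not second maximal. □

## 4.3. The affine case

**4.3.1. Proposition.** *If $H$ is affine and has an almost simple overgroup, then the conclusion of Theorem B holds.*

*Proof.* The case $n=27$ of 2.2.3(c) does not arise. Indeed, a Sylow 3-subgroup $\mathrm C_3\wr\mathrm C_3$ of $W(E_6)=\mathrm{PSp}_4(3).2$ has a unique abelian subgroup of order 27. It is the rotation subgroup of the subsystem $3A_2$, and it has three orbits on the 27 weights.

So $n=p$ is prime and $P=\operatorname{Soc}H$ has order $p$. Let $G$ be an almost simple overgroup, with socle $L$, and put $F=N_S(L)$. Then $H=N_G(P)$. By Sylow's theorem, the number of conjugates of $L$ containing $P$ is
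$$t=|N_S(P):N_F(P)|.$$

By Burnside's theorem, $G$ is 2-transitive. So $L$ is $\mathrm M_{11}$, $\mathrm M_{23}$, or $\mathrm L_d(q)$ with $p=(q^d-1)/(q-1)$. The group $\mathrm L_2(11)$ of degree 11 is excluded, being self-normalizing and contained in $\mathrm M_{11}$. The primes 11 and 23 are not of the displayed form, and for them $t=2$, so $r\le3$.

Let $L=\mathrm L_d(q)$ and $q=s^f$, with $s$ prime. Then $F=\mathrm{P\Gamma L}_d(q)$ and $t=(p-1)/(df)$. The group $N_U(P)/P$ is cyclic, so $|N_U(P):H|$ is 1 or a prime. This index is $t$ or $t/2$. Therefore
$$t\in\{1,\,2,\,\ell,\,2\ell\}\quad\text{for some prime }\ell.\tag{4.3.A}$$

As $p$ is prime, so is $d$. Also $f$ is a power of $d$: if $f=f_0g$ with $g>1$ prime to $d$, then the cyclotomic value $\Phi_d(s^{f_0})$ properly divides $\Phi_d(s^f)=p$.

If $d=2$, then $s=2$ and $t=2^{f-1}/f$. Here $f\ge4$, since $L\ne\mathrm A_n$. So (4.3.A) gives $q=16$ and $t=2$.

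If $d=2e+1$, then $t$ is even and
$$t\,df=p-1=q\,(q^e+1)\,\frac{q^e-1}{q-1}.$$
Suppose $f>1$. If $s\ne d$, then $s^3$ divides $t$. If $s=d$, then $d(q^e+1)$ divides $t$. Both contradict (4.3.A). So $q$ is prime, and $p-1$ is $2d$ or $2\ell d$.

For $d=3$, the equation $q(q+1)\in\{6,6\ell\}$ gives $q\in\{2,3,5\}$. For $d\ge5$, the three displayed factors of $p-1$ must all be prime. This forces $q=2$ and then $e=2$. The complete list is:

| $p$ | 7 | 17 | 13 | 31 | 31 |
|---|---|---|---|---|---|
| $(d,q)$ | $(3,2)$ | $(2,16)$ | $(3,3)$ | $(5,2)$ | $(3,5)$ |
| $t$ | 2 | 2 | 4 | 6 | 10 |

The first two columns give $r\le3$. In the others $H=p{:}d$ has odd order, so $U=\mathrm A_p$. The order of $H$ determines the column, and $r=1+t$. □

## 4.4. Proof of Theorem B

If $H$ has no almost simple overgroup, then $r\le2$ by §4.1 and 4.2.1. Otherwise $H$ is affine by 2.2.3, and 4.3.1 applies. □

# 5. Almost simple second maximal subgroups

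## 5.1. Counting the socles

Let $H$ be almost simple with socle $T$. By 2.2.3 and 4.2.1, every overgroup other than $N_U(T)$ is $G=N_U(L)$ for a simple group $L$ in the tables of [LPS87]. By Schreier's conjecture $T<L$. Also $G=HL$ and $H=N_G(T)$. We must show that there are at most two such groups $L$.

An *entry* of the tables specifies $L$, its subgroup $T$ and a point stabilizer $Y$ in $L$. Each of $T$ and $Y$ is given up to conjugacy in $\operatorname{Aut}L$. We attach three numbers to an entry:

- $c$ is the number of $L$-classes of subgroups $Y'$, conjugate to $Y$ in $\operatorname{Aut}L$, with $L=TY'$;
- $o=|N_S(T):T|$;
- $a=|N_{\operatorname{Aut}L}(T):T|$.

The socle of a primitive almost simple group has trivial centralizer in $S$, so $o\le|\operatorname{Out}T|$. The next lemma is a variant of Pálfy's count.

**5.1.1. Lemma.** *A given $T\le S$ lies in at most $co/a$ subgroups $L\le S$ belonging to a given entry.*

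*Proof.* Fix abstract models $T_0<L_0$, and representatives $Y_1,\dots,Y_c$ of the classes above. Count the pairs $(L,\theta)$ in which $L$ belongs to the entry and $\theta:L\to L_0$ is an isomorphism with $T\theta=T_0$. Each $L$ occurs in $a|T|$ pairs.

Each pair is induced by a bijection from $\Omega$ to the coset space of some $Y_i$ that carries $T$ onto $T_0$, and the bijection determines the pair. For a given $i$, two such bijections differ by an element of $N_S(T)$. So there are at most $c\cdot o|T|$ pairs. □

A few entries can be discarded at once.

**5.1.2. Lemma.** *The socle of an overgroup is none of the following.*

(a) *$\mathrm A_7$ of degree 15, $\mathrm A_9$ of degree 120, $\mathrm A_{11}$ on the cosets of $\mathrm M_{11}$, $\mathrm A_{23}$ on the cosets of $\mathrm M_{23}$, or $\mathrm M_{24}$ of degree 276.*

(b) *$\mathrm{Sp}_{2m}(q)$, with $q=2^f>2$ and $m\ge2$, on the cosets of $\mathrm O^\pm_{2m}(q)$.*

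*Proof.* The groups in (a) are self-normalizing in $S$, since no outer automorphism preserves the class of point stabilizers. They lie in simple groups $\mathrm A_8$, $\Omega_8^+(2)$, $\mathrm A_{12}$, $\mathrm A_{24}$, $\mathrm A_{24}$ of the same respective degrees.

In (b) the points are the quadratic forms of one type with a given polarization, and the normalizer is $\Gamma\mathrm{Sp}_{2m}(q)$. Composing the forms with the trace to $\mathbb F_2$ embeds this group properly in $\mathrm{Sp}_{2mf}(2)<\mathrm A_n$. □

Part (a) removes lines III.3, III.4, III.7, III.10 and IV.10 of the tables. Part (b) removes VI.12 and the case $q>2$ of VI.2. It also removes the case $L=\mathrm{Sp}_4(q)$ of VI.3 and VI.4, where a graph automorphism carries $Y$ to $\mathrm O_4^\pm(q)$. All the remaining lines appear in Table 5.A.

## 5.2. Proof of Theorem C

Table 5.A shows that $co/a\le2$ for every entry except the one with $T=\mathrm L_3(4)$. As explained in 5.4.1, the same permutation group $T$ occurs in two different entries only in these cases:

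- $\mathrm L_2(7)$ of degree 28, in III.24 and VI.30;
- $\mathrm L_2(2^b)$ of degree $2^{b-1}(2^b+1)$, in III.24 and VI.2;
- $\mathrm M_{23}$ of degree 1771, in III.20 and IV.7.

In each case there are just two entries, and both have $co/a\le1$. So 5.1.1 leaves at most two groups $L$, unless $T=\mathrm L_3(4)$, $L=\mathrm U_4(3)$ and $n=280$.

In that last case $N_S(L)\cong\operatorname{Aut}L$ has order $8|L|$, so 4 divides $|G:L|=|H:T|$. Every subgroup of $\operatorname{Out}T\cong\mathrm D_{12}$ of order divisible by 4 is self-normalizing. Hence $N_S(H)=H$.

The group $L$ has two classes of subgroups $\mathrm L_3(4)$. Each conjugate of $H$ inside $G$ is maximal in $G$, so it is the normalizer there of its socle. These conjugates therefore form at most two classes of $G$. The overgroups with socle $\mathrm U_4(3)$ are conjugate in $S$, and by 2.1.1 there are at most two of them.

Allowing for $N_U(T)$, we have $r\le3$. This proves Theorem C, and with it Theorem D. □

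## 5.3. Notation in the table

The first column gives the lines of [LPS87], following their transcription in [Bas01, Table 6.A]. We put $e=|\operatorname{Out}T|$, and $f$ is the degree of $\mathbb F_q$ over its prime field. The letter $b$ denotes a prime. As in [LPS90], $P_i$ and $N_i$ are stabilizers of totally singular and nonsingular $i$-spaces. For even $q$, we read $\Omega_{2m+1}(q)$ as $\mathrm{Sp}_{2m}(q)$, with $N_1^\pm=\mathrm O_{2m}^\pm(q)$.

The last column contains **upper bounds for $c$ and $o$, and a lower bound for $a$**.

**Table 5.A.** The remaining inclusions, arranged by $T$.

| Lines | $T$ | $L$ | $Y$ | $n$, or $T_\omega$ | $c,o,a$ |
|---|---|---|---|---|---|
| III.1, 5, 8, 11–16 | $\mathrm A_{m-1}$ | $\mathrm A_m$ | see 5.4.1 | see 5.4.1 | $2,2,2$ |
| III.2, 6, 9 | $\mathrm A_{m-2}$; $m=8,12,24$ | $\mathrm A_m$ | $\mathrm{AGL}_3(2),\mathrm M_{12},\mathrm M_{24}$ | $15,\ 2520,\ \lvert\mathrm A_{24}:\mathrm M_{24}\rvert$ | $2,4,4$ |
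| VI.28 | $\mathrm A_8$ | $\mathrm{Sp}_6(2)$ | $\mathrm G_2(2)$ | 120 | $1,2,2$ |
| VI.21 | $\mathrm A_9$ | $\Omega_8^+(2)$ | $\mathrm{Sp}_6(2)$ | 120 | $3,1,2$ |
| VI.20 | $\mathrm A_{10}$ | $\mathrm{Sp}_8(2)$ | $\mathrm O_8^-(2)$ | 120 | $1,2,2$ |
| VI.15 | $\mathrm A_{12}$ | $\Omega_{10}^-(2)$ | $P_1$ | 495 | $1,2,2$ |
| III.24 | $\mathrm L_2(q)$, $q\ge7$ | $\mathrm A_{q+1}$ | pair stabilizer | $q(q+1)/2$ | $1,e,e$ |
| VI.2 | $\mathrm L_2(2^b)$, $b\ge3$ | $\mathrm{Sp}_{2b}(2)$ | $\mathrm O_{2b}^\pm(2)$ | $2^{b-1}(2^b\pm1)$ | $1,b,b$ |
| VI.30 | $\mathrm L_2(7)$ | $\mathrm U_3(3)$ | $P_1$ | 28 | $1,2,2$ |
| IV.1, 2 | $\mathrm L_2(11)$ | $\mathrm M_{11}$ | $\mathrm M_{10},\ \mathrm M_9.2$ | 11, 55 | $1,2,1$ |
| IV.4 | $\mathrm L_2(11)$, maximal | $\mathrm M_{12}$ | $\mathrm M_{11}$ | 12 | $2,2,2$ |
| VI.19 | $\mathrm L_2(17)$ | $\mathrm{Sp}_8(2)$ | $\mathrm O_8^+(2)$ | 136 | $1,2,1$ |
| IV.9 | $\mathrm L_2(23)$ | $\mathrm M_{24}$ | $\mathrm M_{23}$ | 24 | $1,2,1$ |
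| VI.29 | $\mathrm L_3(4)$ | $\mathrm U_4(3)$ | $P_1$ | 280 | $1,12,4$ |
| VI.24 | $\mathrm L_4(3)$ | $\Omega_7(3)$ | $\mathrm G_2(3)$ | 1080 | $2,4,4$ |
| VI.6 | $\mathrm L_m(q)$; $m\ge5$, $q\le3$ | $\mathrm P\Omega_{2m}^+(q)$ | $N_1$ | antiflag stabilizer | $2,e,e$ |
| V.1 | $\mathrm U_3(4)$ | $\mathrm G_2(4)$ | $\mathrm J_2$ | 416 | $1,4,4$ |
| VI.26, 27 | $\mathrm U_5(2)$ | $\mathrm U_6(2)$ | $\mathrm M_{22},\ \mathrm U_4(3).2$ | 20736, 1408 | $3,2,6$ |
| VI.1 | $\mathrm{PSp}_{2m}(q)$; $m\ge2$, $(m,q)\ne(2,2)$ | $\mathrm L_{2m}(q)$ | $P_1$ | $P_1$ | $2,e,e$ |
| VI.2 | $\mathrm{Sp}_{2m}(2^b)$, $m\ge2$ | $\mathrm{Sp}_{2mb}(2)$ | $\mathrm O_{2mb}^\pm(2)$ | $\mathrm O_{2m}^\pm(2^b)$ | $1,2b,b$ |
| VI.7, 8, 14, 18, 22 | $\Omega_{2m-1}(q)$, $m\ge4$ | $\mathrm P\Omega_{2m}^+(q)$ | see 5.4.3 | see 5.4.3 | $4,e,2e$ |
| VI.3–5 | $\Omega_{2m}^\pm(q)$; $q$ even, $m\ge3$ | $\mathrm{Sp}_{2m}(q)$ | see 5.4.3 | see 5.4.3 | $1,2f,2f$ |
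| VI.17 | $\Omega_8^+(2)$ | $\mathrm P\Omega_8^+(3)$ | $P_1$ | 1120 | $3,2,6$ |
| III.25 | $\mathrm{Sz}(q)$ | $\mathrm A_{q^2+1}$ | pair stabilizer | $q^2(q^2+1)/2$ | $1,e,e$ |
| VI.9–11 | $\mathrm G_2(q)'$ | $\Omega_7(q)$ | $N_1^\pm$; $P_1$; $N_2$ ($q>2$ even) | $\frac{q^3(q^3\pm1)}2$; $\frac{q^6-1}{q-1}$; $\frac{q^4(q^6-1)}{q^2-1}$ | $1,2f,f$ |
| VI.23 | $\mathrm G_2(3)$ | $\Omega_7(3)$ | $\mathrm{Sp}_6(2)$ | 3159 | $1,2,1$ |
| V.3 | ${}^3\mathrm D_4(q)$, $q$ even | $\mathrm F_4(q)$ | $\mathrm{Sp}_8(q)$ | $\mathrm G_2(q)$ | $2,3f,3f$ |
| III.17–23 | Mathieu, $\mathrm{HS}$, $\mathrm{Co}_3$ | $\mathrm A_m$ | set stabilizer | see 5.4.1 | $1,e,1$ ($e\le2$) |
| IV.3, 5 | $\mathrm M_{11}$ | $\mathrm M_{12}$ | $\mathrm M_{11},\ \mathrm M_{10}.2$ | 12, 66 | $2,1,1$ |
| IV.11 | $\mathrm M_{22}$ | $\mathrm{HS}$ | $\mathrm U_3(5).2$ | 176 | $2,2,2$ |
| VI.25 | $\mathrm M_{22}$ | $\mathrm U_6(2)$ | $\mathrm U_5(2)$ | 672 | $1,2,1$ |
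| IV.6–8 | $\mathrm M_{23}$ | $\mathrm M_{24}$ | $\mathrm M_{12}.2,\ 2^6{:}3.\mathrm S_6,\ \mathrm L_2(23)$ | 1288, 1771, 40320 | $1,1,1$ |
| V.2 | $\mathrm J_2$ | $\mathrm G_2(4)$ | $\mathrm U_3(4).2$ | 2016 | $1,2,1$ |
| VI.16 | $\mathrm J_3$ | $\mathrm U_9(2)$ | $P_1$ | 43605 | $1,2,1$ |
| VI.13 | $\mathrm{Co}_1$ | $\Omega_{24}^+(2)$ | $N_1$ | $\mathrm{Co}_3$ | $1,1,1$ |

## 5.4. Explanation of the table

**5.4.1. Repetitions.** In the first row, $m$ is even and $T$ is a point stabilizer of $\mathrm A_m$. The group $Y$ is one of $(\mathrm S_{m/2}\wr\mathrm S_2)\cap\mathrm A_m$, $\mathrm{AGL}_d(2)$, $\mathrm L_2(p)$ with $p\ge7$ prime, $\mathrm{Sp}_{2d}(2)$, $\mathrm M_{12}$, $\mathrm M_{24}$, $\mathrm{HS}$ and $\mathrm{Co}_3$, acting transitively on the $m$ points.

For fixed $m$, the point stabilizers $T_\omega=T\cap Y$ of these groups are pairwise nonisomorphic. The only group $T$ shared with another row is $\mathrm A_9$, which has degree 126 here and degree 120 in VI.21.

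In III.17–23, $T$ has its usual 2-transitive action on $m$ points. The degrees $n$ are as follows.

| $\mathrm M_{11}$ | $\mathrm M_{12}$ | $\mathrm M_{22}$ | $\mathrm M_{23}$ | $\mathrm M_{24}$ | $\mathrm{HS}$ | $\mathrm{Co}_3$ |
|---|---|---|---|---|---|---|
| 55, 165 | 66, 220, 495 | 231 | 253, 1771 | 276, 2024 | 15400 | 37950 |

For the remaining rows one compares $n$ or $T_\omega$ in entries with the same $T$. The isomorphisms that link different rows are
$$\mathrm A_6\cong\mathrm L_2(9),\quad\mathrm A_8\cong\Omega_6^+(2),\quad\mathrm{PSp}_4(3)\cong\Omega_6^-(2),\quad\Omega_{2m+1}(2^f)\cong\mathrm{Sp}_{2m}(2^f).$$
In the first three cases the degrees differ, and in the last the point stabilizers differ. This leaves the three repetitions listed in §5.2.

**5.4.2. The general rule.** Except where stated below, the bound for $o$ comes from $o\le e$. The bound for $c$ comes from the number of $L$-classes of all the $\operatorname{Aut}L$-conjugates of $Y$. If the $\operatorname{Aut}L$-conjugates of $T$ form $c'$ classes in $L$, then
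$$a=|N_L(T):T|\cdot|\operatorname{Out}L|/c'.$$
For the individual groups these numbers are read from [ATLAS]. In VI.13 and VI.16 we use only $a\ge1$.

For the infinite families, the classes are given in [KL90], [Kle87], [BHR13] and [CST23]. The bounds for $a$ come from the following subgroups of $N_{\operatorname{Aut}L}(T)$.

| Lines | Subgroup normalizing $T$ |
|---|---|
| first two rows | $\mathrm S_{m-1}$; $\mathrm S_{m-2}\times\mathrm S_2$ |
| III.24, III.25 | $\operatorname{Aut}T$, inside the symmetric group |
| VI.1 | $\mathrm{P\Gamma Sp}_{2m}(q)\times2$, using a graph automorphism of $L$ |
| VI.2 | the field extension subgroup $T.b$ |
| VI.3–5 | $\mathrm O_{2m}^\pm(q).f$ |
| VI.6 | the stabilizer in $\mathrm{PO}_{2m}^+(q)$ of a pair of complementary totally singular subspaces, which induces $\operatorname{Aut}T$ |
| VI.7, 8, 14, 18, 22 | the stabilizer $2\times\operatorname{Aut}T$ of a nonsingular point in $\mathrm{P\Gamma O}_{2m}^+(q)$ |
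| VI.9–11; V.3 | $T.f$; $T.3f$, using field automorphisms of $L$ |

**5.4.3. The orthogonal families.** For $T=\Omega_{2m-1}(q)$ the entries are these.

| Line | $L$ | $Y$ | $T_\omega$ | $c\le$ |
|---|---|---|---|---|
| VI.7 | $\mathrm P\Omega_{2m}^+(q)$ | $P_m$ | $P_{m-1}$ | 3 |
| VI.8 | $\mathrm P\Omega_8^+(q)$ | irreducible $\Omega_7(q)$ | $\mathrm G_2(q)$ | 4 |
| VI.14 | $\Omega_{24}^+(2)$ | $\mathrm{Co}_1$ | $\mathrm{Co}_3$ | 2 |
| VI.18 | $\mathrm P\Omega_8^+(3)$ | $\Omega_8^+(2)$ | $2^6{:}\mathrm A_7$ | 4 |
| VI.22 | $\Omega_8^+(2)$ | $\mathrm A_9$ | $\mathrm L_2(8){:}3$ | 3 |

In VI.8 with $q$ odd, the conjugates of $Y$ form six classes. The two reducible classes do not count, because $T$ is intransitive on the nonsingular points of either type.

For $T=\Omega_{2m}^\pm(q)$ the entries are these.

- In VI.3, $Y=\mathrm{Sp}_{2m/b}(q^b).b$, and $T_\omega$ has type $\mathrm O_{2m/b}^\pm(q^b)$. The sign is minus if $b=2$.
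- In VI.4, the sign is minus, $m$ is even, $Y=\mathrm{Sp}_m(q)\wr\mathrm S_2$, and $T_\omega$ has type $\mathrm O_m^+(q)\times\mathrm O_m^-(q)$.
- In VI.5, $q=2$, $Y=\mathrm O_{2m}^\mp(2)$, and $T_\omega=N_1$.

**5.4.4. Three refinements.** The group $T=\Omega_8^+(2)$ occurs in VI.5 and VI.17, with degrees 120 and 1120. Triality moves the class of point stabilizers in both actions, so $o\le2$.

In VI.21, the two classes of $T_\omega=\mathrm L_2(8){:}3$ in $\mathrm A_9$ are interchanged by $\mathrm S_9$, so $o=1$.

In VI.23, a given $\mathrm G_2(3)$ supplements only one of the two classes of $\mathrm{Sp}_6(2)$ in $\Omega_7(3)$ [LPS90, 5.1.14], so $c=1$.
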